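\documentclass[twocolumn,pra]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\eps}{\epsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Short-wavelength stability of nonstationary states of spin-$F$ Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which homogeneous condensates with spin parallel to the magnetic field have a stable size, that is, a wavelength below which no perturbation grows exponentially. For arbitrary spin, density and spin-spin interactions, and any nonzero quadratic Zeeman shift, a stable size exists if and only if at most one empty sublevel has both of its neighbors populated. For repulsive interactions we give the optimal coupling-independent value of this size in closed form. All other states are unstable at arbitrarily short wavelengths, for every nonzero spin-spin coupling. They include the spin-2 state with $m=2,0,-2$ populated, for which a finite stable size has been reported. For spin 2 we also solve the problem at arbitrary singlet coupling, which removes the stable size of the $m=2,0$ mixture as well, except at one value of the Zeeman shift.
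\end{abstract}

\maketitle

\section{Introduction}

The sublevels of a spinor Bose-Einstein condensate exchange atoms in collisions, and the energy released can drive spatial patterns \cite{Kawaguchi12}. For stationary states of spin $F=2$ the resulting dynamical instabilities are well understood \cite{Martikainen01,Ueda02,Saito05} and have been observed \cite{Klempt09}. Nonstationary states are harder, because the Bogoliubov matrix depends on time. An oscillating condensate can excite itself parametrically. This has been studied for Rabi-coupled mixtures \cite{Chen19} and, recently, for trapped $F=1$ condensates \cite{Wills26}.

The closest earlier work is that of M\"akel\"a and Lundh \cite{Makela12}, who extended an analysis of $F=1$ condensates \cite{Makela11} to $F=2$ rubidium. They considered states whose spin stays parallel to the field, and found them stable at zero quadratic Zeeman shift $q$ and unstable otherwise. Their main result is a table assigning to each state a stable size, below which no unstable wavelength fits in the condensate. Some entries follow from closed-form spectra, and others from numerical Floquet calculations. The singlet interaction was kept for one family of states only.

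In this work we decide exactly when a stable size exists. Call an empty sublevel $l$ a \emph{bridge} if both $l-1$ and $l+1$ are populated. We prove, for every $F$, that a stable size exists if and only if the state has at most one bridge, and we give a formula for it. At $F=2$ and without the singlet term, the formula reproduces and proves the sizes of Ref.~\cite{Makela12} for all two-component states. The size reported there for the three-component state does not exist. We then include a singlet interaction of arbitrary strength for all states of Ref.~\cite{Makela12}. None of these results assumes weak coupling.

The main difficulty is to show that resonances of arbitrarily high order really produce instabilities. Results of this kind are known for the Mathieu equation \cite{Ince22} and for special $2\times2$ Dirac operators \cite{Djakov10}. Here the system has arbitrary dimension, many processes interfere at each order, and only positive values of the spectral parameter are physical. We use the Weyl function of a periodic Dirac system and its continuation through stable intervals, which are standard tools \cite{Clark02}. We also borrow from finite-gap theory the idea that closed gaps restrict the singularities of solutions in complex time \cite{Gesztesy98}. The one-sided version of this idea that we need is proved below.

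Section~\ref{sec:theory} sets up the linearized equations. Section~\ref{sec:zero} treats arbitrary spin without the singlet term, and Sec.~\ref{sec:singlet} treats $F=2$ with it. Section~\ref{sec:concl} summarizes the results. Three technical derivations are given in the appendices.

\section{Theory of a spin-$F$ condensate}\label{sec:theory}

We set $\hbar=1$ and use the energy functional
\begin{align}
E=\int d\mathbf r\,\Big[&\psi^\dag\Big(-\frac{\nabla^2}{2m_a}-p\hat F_z+q\hat F_z^2\Big)\psi\nonumber\\
&+\tfrac12\big(g_0n^2+g_1|\mathbf f|^2+g_2|\Theta|^2\big)\Big].
\label{energy}
\end{align}
Here $m_a$ is the atomic mass, $n=\psi^\dag\psi$, $\mathbf f=\psi^\dag\hat{\mathbf F}\psi$, and $\Theta=\Theta(\psi)=\sum_m(-1)^m\psi_m\psi_{-m}$. For $F\le2$ this contains all $s$-wave interactions. For $F>2$ it is a model in which we take $g_2=0$ and omit the higher multipole couplings. Homogeneous states are normalized to $n=1$, so the density is absorbed in the $g_j$. We write $\rho_m=|\psi_m|^2$, and $\psi_{m;m'}$ or $\psi_{m;m';m''}$ denotes a state with exactly the listed sublevels populated.

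A homogeneous state is \emph{collinear} if $f_x=f_y=0$ at all times. Since $f_z$ is conserved, the term $g_0+(g_1f_z-p)\hat F_z$ of the mean-field Hamiltonian can be removed by passing to a rotating frame. A collinear state then obeys
\begin{equation}
i\dot\psi_m=qm^2\psi_m+g_2(-1)^m\Theta\,\psi_{-m}^*.
\label{hom}
\end{equation}

Consider a perturbation $\delta(t)\cos(\mathbf k\cdot\mathbf r+\text{const})$ and put $\eps=k^2/2m_a$. To first order, $i\dot\delta_l=\partial H/\partial\delta_l^*$ with
\begin{align}
H={}&\sum_l(\eps+ql^2)|\delta_l|^2+\frac{g_0}{2}(\delta n)^2+\frac{g_1}{2}\big[(\delta f_z)^2+|W|^2\big]\nonumber\\
&+\frac{g_2}{2}|\delta\Theta|^2+g_2\re[\Theta^*\Theta(\delta)].
\label{H}
\end{align}
The quantities $\delta n$, $\delta f_z$, and $\delta\Theta$ are first-order variations, and $W$ is the variation of $f_x+if_y$:
\begin{equation}
W=\alpha^\dag\delta+\delta^\dag\beta,\qquad \alpha=\hat F_-\psi,\quad\beta=\hat F_+\psi .
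\end{equation}

We call $\eps>0$ unstable if some solution grows exponentially. The \emph{cutoff} $\eps_c$ is the supremum of the unstable values, or zero if there are none. The stable size of Ref.~\cite{Makela12} is
\begin{equation}
\lambda=\frac{2\pi}{\sqrt{2m_a\eps_c}},
\end{equation}
and it exists when $\eps_c<\infty$. Like the sizes in that work, it concerns nonuniform perturbations. If $H$ is time independent and positive definite in some rotating frame, its conservation bounds all solutions, and $\eps$ is stable.

The instabilities of interest lie in the transverse sector, formed by the $N$ sublevels that enter $W$. Treating $u=\delta$ and $v=\delta^*$ as independent, we write its equations for $Z=(u,v)^T$ as
\begin{equation}
i\dot Z=[\eps\sigma+V(t)]Z,\qquad
V=\begin{pmatrix}A&B\\-\bar B&-\bar A\end{pmatrix},
\label{BdG}
\end{equation}
where $\sigma=\operatorname{diag}(I_N,-I_N)$. For real $t$, $A$ is Hermitian and $B$ is symmetric. A bar denotes the entrywise complex conjugate for real $t$ and its analytic continuation elsewhere.

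The term $g_1|W|^2/2$ contributes to $V$ the matrix
\begin{equation}
V_1=\frac{g_1}{2}\left[\begin{pmatrix}\alpha\\-\bar\beta\end{pmatrix}(\bar\alpha^T,\beta^T)
+\begin{pmatrix}\beta\\-\bar\alpha\end{pmatrix}(\bar\beta^T,\alpha^T)\right].
\label{V1}
\end{equation}
The two rank-one terms annihilate each other. Their traces are $\pm(\bar\alpha^T\alpha-\bar\beta^T\beta)=\pm2f_z$, because $[\hat F_+,\hat F_-]=2\hat F_z$. Hence
\begin{equation}
V_1^3=(g_1f_z)^2V_1 .
\label{cubic}
\end{equation}
This identity is unchanged by time-dependent rephasings of the $\delta_l$, and it continues to complex $t$.

\section{Stability of nonstationary states when $g_2=0$}\label{sec:zero}

Let $q\ne0$ and $g_1\neq0$. By Eq.~(\ref{hom}), the terms $\psi_{m+1}^*\psi_m$ in $f_x+if_y$ have the distinct frequencies $(2m+1)q$. A state is therefore collinear exactly when no two adjacent sublevels are populated.

Let $L_-$ be the set of sublevels just below a populated one, and $L_+$ the set of those just above a populated one. The bridges are the elements of $L_-\cap L_+$. For a state with no bridge define
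\begin{equation}
\eps_*=\max_{l\in L_-,\ l'\in L_+}q(1+l-l'),
\label{star0}
\end{equation}
with $\eps_*=-\infty$ if either set is empty. For a state with a single bridge $l_0$ define
\begin{equation}
\eps_*=\max_{l\in L_-,\ l'\in L_+}\big\{q(1+2l-2l_0),\ q(1+2l_0-2l')\big\}.
\label{star1}
\end{equation}
In this section we prove the following two statements, for every $F$ and all populations and phases.

(I) \emph{A collinear state has $\eps_c<\infty$ if and only if it has at most one bridge.}

(II) \emph{If it has at most one bridge and $g_0\ge0$, $g_1>0$, then $\eps_c\le\max\{\eps_*,0\}$. The bound is optimal: $\eps_c$ tends to it as $g_1\to0$.}

\subsection{Choice of frame}

The variations $\delta n$ and $\delta f_z$ involve only populated sublevels, and $W$ involves only $L_-\cup L_+$. These two sectors decouple, and the remaining sublevels evolve freely. For the populated sublevels we put $\delta_m=e^{-iqm^2t}d_m$. Their Hamiltonian becomes
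\begin{equation}
\eps\|d\|^2+\tfrac12g_0(\delta n)^2+\tfrac12g_1(\delta f_z)^2 ,
\label{long}
\end{equation}
with time-independent coefficients.

In the transverse sector we put $c_l=l$ for each bridge and $c_l=c$ for all other sublevels, where $c$ is a constant to be chosen. Define
\begin{equation}
e_l=\begin{cases}-q[1+2(l-c_l)],&l\in L_-,\\ -q[1-2(l-c_l)],&l\in L_+.\end{cases}
\end{equation}
The two expressions agree on bridges. Substituting $\delta_l=e^{-i(ql^2-e_l)t}d_l$ gives
\begin{equation}
H_\perp=\sum_l(\eps+e_l)|d_l|^2+\frac{g_1}{2}\Big|\sum_le^{2iqc_lt}(a_l^*d_l+b_ld_l^*)\Big|^2 ,
\label{Hperp}
\end{equation}
where $a=\alpha(0)$ and $b=\beta(0)$. Note that $a_l\ne0$ exactly on $L_-$ and $b_l\neq0$ exactly on $L_+$. In this frame Eq.~(\ref{V1}) holds with $\alpha_l=a_le^{-2iqc_lt}$ and $\beta_l=b_le^{2iqc_lt}$.

\subsection{At most one bridge}

If there is one bridge we take $c=l_0$. If there is none, $c$ is free. In both cases all $c_l$ are equal, so $H_\perp$ is time independent. The forms (\ref{long}) and (\ref{Hperp}) are then positive definite for large $\eps$, and $\eps_c<\infty$.

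If $g_0,g_1\ge0$, both forms are positive definite as soon as $\eps>0$ and $\eps>\max_l(-e_l)$. With one bridge this maximum is Eq.~(\ref{star1}). With none, we choose $c$ so that the maxima over $L_-$ and $L_+$ are equal, and their common value is Eq.~(\ref{star0}). If one of the two sets is empty, a suitable $c$ makes every $e_l$ positive. This proves the bound in (II). Its optimality is proved in Appendix~\ref{app:sharp}.

For $F=2$ the values of $\eps_*$ are listed in Table~\ref{table}, and they agree with Ref.~\cite{Makela12}. The criterion does not simply count components. The $F=3$ state $\psi_{3;0;-3}$, for example, has no bridge and has $\eps_*=\max\{5q,-q\}$.

\subsection{A dispersion relation}

The rest of (I) follows from a general property of Eq.~(\ref{BdG}). Let $\Pi=(1-\sigma)/2$, and define matrices $\Psi(t,\eps)$ and $U(t)$ by
\begin{equation}
i\dot\Psi=(V-2\eps\Pi)\Psi,\qquad i\dot U=AU,
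\label{PsiU}
\end{equation}
both equal to the identity at $t=0$. Thus $e^{-i\eps t}\Psi$ is the propagator of Eq.~(\ref{BdG}), while $U$ describes the evolution without pair creation.

\emph{Suppose that $V$ is periodic and is analytic on the closed strip $|\im t|\le K$, and that all sufficiently large real $\eps$ are stable. Then, for real $t$,}
\begin{equation}
\begin{pmatrix}U(t)\\0\end{pmatrix}=\int_\Gamma\Psi(t,\eps)Y(\eps)\,d\eps,\quad
\|Y(\eps)\|\le Ce^{-K|\re\eps|}.
\label{disp}
\end{equation}
\emph{Here $Y$ is independent of $t$. The contour $\Gamma$ consists of finitely many segments and two horizontal rays, and it lies in a half-strip $\re\eps\le\eps_1$, $|\im\eps|\le h$, with $\eps_1,h>0$.}

The proof is in Appendix~\ref{app:disp}. Below, $C$ denotes constants independent of $t$ and $\eps$.

We continue Eq.~(\ref{disp}) to complex $t$. For $\eps\in\Gamma$, Eq.~(\ref{PsiU}) bounds the logarithmic growth rate of $\|\Psi\|$ per unit path length by
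\begin{equation}
\begin{array}{ll}
2h+\|V\| & \text{along the real axis},\\
2\eps_1+\|V\| & \text{vertically downward},\\
2|\eps|\|\Pi\|+\|V\| & \text{in any direction}.
\end{array}
\label{rates}
\end{equation}
The first two bounds use the Euclidean norm and are uniform in $\eps$. The third holds in any operator norm.

Take a path along which $V$ is analytic and $\Psi=O(e^{K|\eps|/2})$ as $\eps\to\infty$ on $\Gamma$. By the third bound, the integral in Eq.~(\ref{disp}) converges uniformly near this path. The identity therefore continues along it, and
\begin{equation}
\|U(t)\|\le C\sup_{\eps\in\Gamma}e^{-K|\re\eps|/2}\|\Psi(t,\eps)\|.
\label{bound}
\end{equation}
We will contradict this inequality by showing that $U$ grows faster than $\Psi$.

\subsection{Two or more bridges}\label{sec:two}

Let $l_1$ and $l_2$ be the lowest and highest bridges, and take $c=(l_1+l_2)/2$. Then $V$ is a trigonometric polynomial with period $2\pi/|q|$. Its highest frequency is $\Omega=2|q|(l_2-l_1)$.

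Let $V_\infty$ and $A_\infty$ be the coefficients of $e^{i\Omega t}$ in $V$ and $A$. Comparing the coefficients of $e^{3i\Omega t}$ in Eq.~(\ref{cubic}) gives $V_\infty^3=0$.

The matrix $A_\infty$ is not nilpotent. For $q>0$ its only nonzero entries are
\begin{equation}
(A_\infty)_{l_1l_2}=\tfrac12g_1a_{l_1}a_{l_2}^*,\quad
(A_\infty)_{l_2l_1}=\tfrac12g_1b_{l_2}b_{l_1}^*,
\end{equation}
and for $q<0$ the labels $l_1$ and $l_2$ are interchanged. Both entries are nonzero because $l_1$ and $l_2$ are bridges. So $A_\infty$ is diagonalizable, with eigenvalues $\pm\Lambda\ne0$ and otherwise zeros.

Choose a real $t_1$ with $e^{i\Omega t_1}\Lambda=|\Lambda|$. Put $t=t_1-i\tau$ and $x=e^{\Omega\tau}/\Omega$. As $\tau\to\infty$, solutions of $i\dot y=Ay$ obey
\begin{equation}
\frac{dy}{dx}=\big[-e^{i\Omega t_1}A_\infty+o(1)\big]y .
\end{equation}
Use an eigenbasis in which $y_1$ belongs to the eigenvalue $+|\Lambda|$ of the limiting matrix, and set $J=|y_1|^2-\sum_{j>1}|y_j|^2$. For large $x$, and whenever $J\ge0$,
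\begin{equation}
\frac{dJ}{dx}\ge2|\Lambda||y_1|^2-o(1)\|y\|^2\ge|\Lambda|J .
\end{equation}
A solution that starts with $J>0$ at large $x$ thus gives
\begin{equation}
\|U(t)\|\ge C^{-1}e^{|\Lambda|x/2}.
\label{lower}
\end{equation}

Now suppose that $\eps_c<\infty$, and fix $0<\eta<1$. Since $V_\infty$ is nilpotent, rescaling its Jordan basis gives an operator norm with $\|V_\infty\|_\eta\le\eta$. Define $\ell$ by $e^{-\Omega\ell}=\eta$. Because $V$ is entire, we may apply Eq.~(\ref{disp}) with $K=4\ell\|\Pi\|_\eta$.

Follow the real axis to $t_1$ and then descend to depth $\tau$. At depth $\tau'$ we have $\|V\|\le C_0e^{\Omega\tau'}$, with $C_0$ independent of $\eta$. By the second bound in Eq.~(\ref{rates}), the descent to depth $\tau-\ell$ multiplies $\|\Psi\|$ by at most $\exp(2\eps_1\tau+C_0\eta x)$.

On the last stretch, of length $\ell$, we have $\|V\|_\eta\le2\eta e^{\Omega\tau'}$ if $\tau$ is large. By the third bound, this stretch contributes a factor of at most $C\exp(K|\eps|/2+2\eta x)$. Equation~(\ref{bound}) now gives
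\begin{equation}
\|U(t)\|\le C\exp[2\eps_1\tau+(C_0+2)\eta x].
\end{equation}
Since $\tau=O(\ln x)$, this contradicts Eq.~(\ref{lower}) when $(C_0+2)\eta<|\Lambda|/2$. Hence $\eps_c=\infty$, and (I) is proved.

Floquet multipliers depend continuously on $\eps$, so the unstable set is open as well as unbounded. For a condensate in a periodic box, there are therefore intervals of unstable box sizes that accumulate at zero.

\subsection{Nonzero $\psi_2$, $\psi_0$, and $\psi_{-2}$}

The $F=2$ state $\psi_{2;0;-2}$ has the two bridges $l=\pm1$, so it has no stable size for either sign of $q$. In Ref.~\cite{Makela12} the cutoff $3|q|$ was inferred for it from numerical results. To illustrate what lies beyond that value, we locate one band by perturbation theory for $q\gg g_1>0$. This estimate is not used in any proof.

For real positive amplitudes, $a_1=2\sqrt{\rho_2}$, $b_1=a_{-1}=\sqrt{6\rho_0}$, and $b_{-1}=2\sqrt{\rho_{-2}}$. With $X_l=a_ld_l+b_ld_l^*$,
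\begin{equation}
H_\perp=(\eps-q)\sum_{l=\pm1}|d_l|^2+\frac{g_1}{2}\big|e^{4iqt}X_1+X_{-1}\big|^2 .
\end{equation}
Near $\eps=5q$ put $d_1=De^{-4iqt}$. The term $e^{4iqt}X_1$ then has the slowly varying part $a_1D$, which displaces $d_{-1}$ by $-g_1a_1(a_{-1}D+b_{-1}D^*)/8q$. Eliminating $d_{-1}$ leaves the pair term $-\omega^{\rm i}(D^2+D^{*2})/2$, where
\begin{equation}
\omega^{\rm i}=\frac{g_1^2}{q}\,\rho_2\sqrt{6\rho_0\rho_{-2}} .
\end{equation}
To leading order this is the peak growth rate of a band centered at $\eps=5q-g_1(2\rho_2+3\rho_0)$. For equal populations it is $0.27\,g_1^2/q$.

The underlying process is $(2,2,-2)\to(0,1,1)$, which releases the Zeeman energy $10q$ to two excited atoms. Each further conversion $(2,-2)\to(0,0)$ releases another $8q$. With two bridges, any number of such conversions can accompany the creation of one pair.

\section{Stability of nonstationary states when $g_2\neq0$}\label{sec:singlet}

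Now let $F=2$, with $q$, $g_1$, and $g_2$ all nonzero. We prove two further statements.

(III) \emph{The states $\psi_{2;-1}$, $\psi_{1;-2}$, $\psi_{1;-1}$, and $\psi_{2;-2}$ have $\eps_c<\infty$. For $g_0,g_1\ge0$ they obey the bounds in Table~\ref{table}.}

(IV) \emph{A state with $\psi_{\pm1}=0$ has $\eps_c=\infty$ if and only if $\rho_0(t)$ is periodic and not constant. In particular, the initial states $\psi_{2;0}$ and $\psi_{0;-2}$ have $\eps_c=\infty$ unless $8q=-g_2|f_z|$.}

\subsection{Two-component states}

For $\psi_{2;-1}$ we have $\Theta=0$, so the only new term in $H$ is $g_2|\delta\Theta|^2/2$, with $\delta\Theta=2\psi_2\delta_{-2}-2\psi_{-1}\delta_1$. In the frame of Eq.~(\ref{Hperp}) both products carry the phase $e^{-i(5-2c)qt}$. The new term is therefore time independent, and its modulus is at most $2|g_2|\|d\|^2$. This gives the bound in the table. The state $\psi_{1;-2}$ follows by reflecting $m\to-m$.

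For $\psi_{m;-m}$ put $\xi=\rho_m-\rho_{-m}$. By Eq.~(\ref{hom}), the components $\psi_{\pm m}$ rotate at the frequencies $qm^2+g_2(1\mp\xi)$. Let $\delta_l$ rotate at $qm^2+g_2(1-\xi l/m)$. Then $H$ is time independent, with diagonal coefficients
\begin{equation}
\eps+q(l^2-m^2)-g_2(1-\xi l/m).
\end{equation}
We have $|1-\xi l/m|\le3$, $|\delta\Theta|^2\le4\|d\|^2$, and $|\Theta^*\Theta(d)|\le\|d\|^2$. For $g_0,g_1\ge0$ the form is thus positive definite when
\begin{equation}
\eps>\max_lq(m^2-l^2)+6|g_2| .
\end{equation}
For other signs of $g_0$ and $g_1$, these time-independent forms are still positive definite at large $\eps$. This proves (III).

For $\psi_{2;-2}$ the bound contains $4q$ instead of $3q$. The change is real, because the singlet term opens the channel $(2,-2)\to(0,0)$, as found at $f_z=0$ in Ref.~\cite{Saito05}.

\subsection{States with $\psi_{\pm1}=0$}

These states remain collinear, but their populations now change. Appendix~\ref{app:mix} shows that $\dot\rho_0^2$ is a cubic polynomial in $\rho_0$. Hence $\rho_0$ is constant, is periodic, or approaches a multiple root of the cubic. The appendix also shows that $\eps_c<\infty$ in the first and last cases, and that $\psi_{2;0}$ and $\psi_{0;-2}$ give periodic motion unless $8q=-g_2|f_z|$.

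Let $\rho_0$ be periodic and not constant. It is then an elliptic function. Let $t_*=t_1-i\tau_*$ be one of its poles closest to the real axis in the lower half-plane. We use three facts from Appendix~\ref{app:mix}:

(a) In a uniformly rotating frame, $\psi$ is periodic.

(b) The functions $\psi_m$ and $\bar\psi_m$ continue analytically along any path that avoids the poles of $\rho_0$.

(c) Near $t_*$,
\begin{align}
\rho_0&=\frac{1}{8qg_2(t-t_*)^2}+O(1),\label{pole}\\
\psi_m&=\frac{\text{const}}{t-t_*}+O(1),\quad\Theta=O(|t-t_*|^{-1}),\label{pole2}
\end{align}
and likewise for $\bar\psi_m$ and $\bar\Theta$.

The sublevels $l=\pm1$ form a closed sector of Eq.~(\ref{H}). In the frame (a), its matrix $V$ is periodic. It is the sum of $V_1$, a constant diagonal matrix, and off-diagonal blocks proportional to $g_2\Theta$ and $g_2\bar\Theta$. Therefore
\begin{equation}
V=\frac{V_\infty}{(t-t_*)^2}+O(|t-t_*|^{-1}),
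\end{equation}
and Eq.~(\ref{cubic}) again gives $V_\infty^3=0$.

On the other hand, $\alpha=(2\psi_2,\sqrt6\psi_0)^T$ and $\beta=(\sqrt6\psi_0,2\psi_{-2})^T$, so $\tr A=4g_1\rho_0+\text{const}$. Liouville's formula and Eq.~(\ref{pole}) yield
\begin{equation}
\det U=\exp\Big[\frac{ig_1}{2qg_2(t-t_*)}+O(1)\Big].
\label{det}
\end{equation}

Suppose that $\eps_c<\infty$, and apply Eq.~(\ref{disp}) with $K=\tau_*/2$. Given $\eta>0$, choose a norm with $\|V_\infty\|_\eta\le\eta$. Then choose a radius $\ell$ so small that
\begin{equation}
2(\pi+1)\ell\|\Pi\|_\eta\le K/2,\qquad\|V\|_\eta\le\frac{2\eta}{|t-t_*|^{2}}
\end{equation}
for $0<|t-t_*|\le\ell$, with no other pole in this disk.

Follow the real axis to $t_1$ and descend to $t_*+i\ell$. Along these two segments $\Psi$ is bounded uniformly in $\eps\in\Gamma$. Next turn around $t_*$ by an angle of at most $\pi$, and approach $t_*$ along the ray on which the leading exponent in Eq.~(\ref{det}) is positive. The third bound in Eq.~(\ref{rates}) gives
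\begin{equation}
\|\Psi\|\le C\exp\Big[\frac{K|\eps|}{2}+\frac{2\eta}{|t-t_*|}\Big].
\end{equation}
By Eq.~(\ref{bound}), $|\det U|\le\|U\|^2\le Ce^{4\eta/|t-t_*|}$. This contradicts Eq.~(\ref{det}) when $4\eta<|g_1/(2qg_2)|$, and (IV) is proved.

\begin{table}[t]
\begin{tabular}{|c|c|c|}
\hline
State & $g_2=0$ & $g_2\ne0$\\
\hline\hline
$\psi_{2;-1},\ \psi_{1;-2}$ & $\max\{2q,-q\}$ & $\max\{2q,-q\}+2|g_2|$\\
\hline
$\psi_{2;-2}$ & $\max\{3q,0\}$ & $\max\{4q,0\}+6|g_2|$\\
\hline
$\psi_{1;-1}$ & $\max\{q,-3q\}$ & $\max\{q,-3q\}+6|g_2|$\\
\hline
$\psi_{2;0},\ \psi_{0;-2}$ & $\max\{q,-3q\}$ & $\infty$ if $8q\neq-g_2|f_z|$\\
\hline
$\psi_{2;0;-2}$ & $\infty$ & $\infty$ if $\rho_0$ oscillates\\
\hline
\end{tabular}
\caption{The cutoff $\eps_c$ for $F=2$ and $q\ne0$. Finite entries are upper bounds, valid for all populations when $g_0\ge0$ and $g_1>0$. Those for $g_2=0$ are attained as $g_1\to0$. The entry $\infty$ means that no stable size exists, and it holds for every $g_1\ne0$.\label{table}}
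\end{table}

\section{Conclusions}\label{sec:concl}

For density and spin-spin interactions, the existence of a stable size depends only on which sublevels are populated. With at most one bridge, the linearized problem is time independent in a suitable frame, and Eqs.~(\ref{star0}) and (\ref{star1}) give the optimal coupling-independent cutoff for repulsive interactions. With two or more bridges, unstable wavelengths accumulate at zero for all nonzero $q$ and $g_1$.

For $F=2$, Table~\ref{table} confirms the two-component sizes of Ref.~\cite{Makela12} at $g_2=0$ and corrects the three-component one. It also shows that the singlet term cannot be neglected in this question, however small it is. It changes the cutoff of $\psi_{2;-2}$ for $q>0$, and it generically removes that of $\psi_{2;0}$.

The absence of a stable size does not mean that every small condensate is unstable. The short-wavelength bands arise from high-order processes and are expected to be narrow and weak, so the sizes of Ref.~\cite{Makela12} may remain useful on the time scale of an experiment. We have not derived rigorous growth rates for these bands. Our results concern linear stability of homogeneous condensates, and the additional interactions present for $F>2$ remain to be included.

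\appendix

\section{Proof of the dispersion relation}\label{app:disp}

Let $T$ be the period of $V$, and let all real $\eps>\eps_0$ be stable. For real $\eps$ the Floquet multipliers are symmetric under reflection in the unit circle. For $\eps>\eps_0$ they therefore all lie on the circle.

\emph{Step 1: the Weyl function.} For real $t$, Eq.~(\ref{BdG}) gives
\begin{equation}
\frac{d}{dt}\big(\|u\|^2-\|v\|^2\big)=2\,\im\eps\,\|Z\|^2 .
\label{mono}
\end{equation}
So for $\im\eps\neq0$ no multiplier has modulus one. Let $\mathcal E(\eps)$ be the space of solutions that decay as $t\to-\infty$ if $\im\eps>0$, and as $t\to+\infty$ if $\im\eps<0$.

By Eq.~(\ref{mono}), $\|u\|^2-\|v\|^2$ is positive definite on $\mathcal E$ and negative definite on the space of solutions decaying in the opposite direction. Neither space can have dimension above $N$, and they are complementary, so both have dimension $N$. Thus $\mathcal E$ is a graph,
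\begin{equation}
v=S(t,\eps)u,\qquad\|S\|\le1 .
\end{equation}
The matrix $S$ is periodic in $t$. It is analytic in $\eps$, because $\mathcal E$ is a spectral subspace of the one-period propagator.

\emph{Step 2: continuation across the real axis.} The one-period propagator is entire in $\eps$. Outside a discrete set of points, its distinct eigenvalues $e^{-i\omega_j(\eps)T}$ and their spectral projectors are locally analytic \cite{Kato}. Take a real $\eps>\eps_0$ outside this set.

Near this point each $\omega_j$ is real on the real axis and, by Step 1, nonreal off it. This forces $\omega_j'\ne0$, since an analytic function also takes real values off the axis near a real critical point. Hence $\im\omega_j$ has the sign of $\omega_j'\im\eps$. On both sides of the axis, $\mathcal E$ is then the sum of the spectral subspaces with $\omega_j'>0$.

So $\mathcal E$ continues analytically across the axis. By continuity it remains a graph with $\|S\|\le1$. The excluded points are removable singularities because $S$ is bounded. Therefore $S$ is analytic on $\mathbb C\setminus(-\infty,\eps_0]$.

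\emph{Step 3: bounds in complex time.} The matrix $S$ obeys the Riccati equation
\begin{equation}
\dot S=2i\eps S+iG,\qquad G=\bar B+\bar AS+SA+SBS .
\label{ric}
\end{equation}
Let $M>0$ bound the four blocks of $V$ for $|\im t|\le K$, and put $h=4M$. On the ball $\|S\|\le1$, both $\|G\|$ and the Lipschitz constant of $G$ are at most $h$.

For $\im\eps\ge h$, the periodic solutions of Eq.~(\ref{ric}) are the fixed points of
\begin{equation}
S(t)\mapsto i\int_0^\infty e^{2i\eps s}G(t-s)\,ds .
\end{equation}
For $\im\eps\le-h$ the upper limit is replaced by $-\infty$. This map is a contraction of the unit ball, both for continuous periodic functions on the real line and for periodic functions analytic in the strip and continuous on its closure. By uniqueness, $S$ extends to the strip, where
\begin{equation}
\|S(t,\eps)\|\le\frac{h}{2|\im\eps|},\qquad|\im\eps|\ge h .
\label{small}
\end{equation}

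\emph{Step 4: an approximation with no cut.} Let $\re\eps\le-h$. On the segment $t=i(K-s)$, $0\le s\le K$, Eq.~(\ref{ric}) reads $dS/ds=2\eps S+G$. The solution that vanishes at $s=0$ stays in the ball of radius $1/2$. Its value $\tilde S(\eps)$ at $t=0$ is therefore analytic throughout this half-plane, including the real axis.

The distance between two solutions in the unit ball decreases at a rate of at least $2|\re\eps|-h\ge|\re\eps|$. Together with Eq.~(\ref{small}), this gives
\begin{equation}
\|S(0,\eps)-\tilde S(\eps)\|\le e^{-K|\re\eps|}
\label{close}
\end{equation}
for $\re\eps\le-h$ and $|\im\eps|=h$.

\emph{Step 5: Cauchy's formula.} Fix a real $t$ and put
\begin{equation}
R(\eps)=\Psi(t,\eps)\begin{pmatrix}I_N\\S(0,\eps)\end{pmatrix}.
\end{equation}
The upper block $R_u$ solves $i\dot R_u=(A+BS)R_u$, and the lower block is $SR_u$. Hence $R$ is bounded and analytic on the cut plane. By Eq.~(\ref{small}), it tends to $(U,0)^T$ along every nonreal direction.

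Choose $\eps_1>\max\{\eps_0,0\}$, and let $\Sigma$ be the half-strip $\re\eps\le\eps_1$, $|\im\eps|\le h$. Integrate $R/(2\pi i\eps)$ over the arc of the circle $|\eps|=r$ that lies outside $\Sigma$. By dominated convergence, the result tends to $(U,0)^T$ as $r\to\infty$. By Cauchy's theorem, it equals the integral along the part of $\partial\Sigma$ inside the circle.

On the two rays with $\re\eps\le-h$, write $S=\tilde S+(S-\tilde S)$. The function $\Psi\,(I_N,\tilde S)^T/\eps$ is analytic between the rays, and it is $O(1/|\eps|)$ there by the first bound in Eq.~(\ref{rates}). Its integral can thus be moved to the vertical segment $\re\eps=-h$, with an error $O(1/r)$.

What remains on the rays is $\Psi\,(0,S-\tilde S)^T/(2\pi i\eps)$, whose weight obeys Eq.~(\ref{close}). Letting $r\to\infty$ gives Eq.~(\ref{disp}), with $\Gamma$ the union of $\partial\Sigma$ and the vertical segment.

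\section{Optimality of $\eps_*$}\label{app:sharp}

Let $\eps_*>0$ and put $E_l=\eps+e_l$, with $c$ chosen as in Sec.~\ref{sec:zero}. With at most one bridge, the phases of the $d_l$ and of $W$ can be chosen so that all $a_l,b_l\ge0$. We show that for small $g_1>0$ there are unstable values arbitrarily close to $\eps_*$.

\emph{No bridge.} Consider solutions proportional to $e^{-i\omega t}$ in the variables $u_l$, $l\in L_-$, and $v_l$, $l\in L_+$. They satisfy $(\omega-E_l)u_l=g_1a_lW/2$ and $(\omega+E_l)v_l=-g_1b_lW/2$. Hence
\begin{equation}
\frac{2}{g_1}=\sum_{l\in L_-}\frac{a_l^2}{\omega-E_l}-\sum_{l\in L_+}\frac{b_l^2}{\omega+E_l}.
\label{secular}
\end{equation}
At $\eps=\eps_*$ exactly one $E_l$ vanishes in each sum. Call the corresponding amplitudes $a_*$ and $b_*$. Put $\mu=(a_*^2+b_*^2)/4$, $\eps=\eps_*-g_1\mu$, and $\omega=g_1z$. Equation~(\ref{secular}) becomes
\begin{equation}
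2=\frac{a_*^2}{z+\mu}-\frac{b_*^2}{z-\mu}+O(g_1).
\end{equation}
At $g_1=0$ it has the simple roots $z=(a_*^2-b_*^2)/4\pm ia_*b_*/2$. These persist and remain nonreal for small $g_1$, so $\eps_*-g_1\mu$ is unstable.

\emph{One bridge.} Write $d=x+iy$ with real vectors $x$ and $y$. Then $\dot x=H_-y$ and $\dot y=-H_+x$, where
\begin{equation}
H_\pm=\operatorname{diag}(E_l)+\tfrac12g_1(a\pm b)(a\pm b)^T .
\end{equation}
If $\det H_-H_+<0$, the real matrix $H_-H_+$ has a negative eigenvalue, and $\eps$ is unstable. Now
\begin{equation}
\det H_\pm=\phi_\pm\prod_lE_l,\qquad\phi_\pm=1+\frac{g_1}{2}\sum_l\frac{(a_l\pm b_l)^2}{E_l}.
\end{equation}
Take any $\eta\in(0,\eps_*)$ so small that no $E_l$ vanishes on $[\eps_*-\eta,\eps_*)$. On this interval $\phi_+$ has negative derivative and tends to $-\infty$ at the right end. For small $g_1$ it is positive at the left end, so it has a simple zero inside.

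At this zero $\phi_-\ne0$, because $\phi_+-\phi_-=2g_1a_{l_0}b_{l_0}/E_{l_0}$. Thus $\det H_-H_+$ changes sign, and the interval contains unstable values.

\section{Spin mixing in complex time}\label{app:mix}

The elliptic motion of states with $\psi_{\pm1}=0$ was found for $f_z=0$ by Saito and Ueda \cite{Saito05}, who also obtained Eq.~(\ref{lame0}). We derive the facts needed for general $f_z$.

Write $\rho=\rho_0$ and $Q=\Theta\psi_0^{*2}$. The conservation laws of Eq.~(\ref{hom}) give
\begin{equation}
\rho_{\pm2}=\frac{1-\rho}{2}\pm\frac{f_z}{4},\qquad|\Theta|^2=\frac{8q}{g_2}\rho+\text{const}.
\label{cons}
\end{equation}
From $|\Theta-\psi_0^2|^2=4\rho_2\rho_{-2}$ we obtain
\begin{equation}
2\re Q=L(\rho)\equiv|\Theta|^2+2\rho-1+f_z^2/4 .
\end{equation}
Also $\dot\rho=2g_2\im Q$ and $|Q|^2=\rho^2|\Theta|^2$. Therefore
\begin{equation}
\dot\rho^2=P(\rho)\equiv g_2^2\big[4\rho^2|\Theta|^2-L(\rho)^2\big],
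\label{P}
\end{equation}
where $P$ is a cubic with leading coefficient $32qg_2$.

The pair $(\rho,\dot\rho)$ determines all populations and the product $\psi_0^{*2}\psi_2\psi_{-2}=(Q-\rho^2)/2$. It thus determines $\psi$ up to a transformation $e^{-i\varphi-i\vartheta\hat F_z}$.

\emph{Constant or nonperiodic motion.} If $\rho$ is constant, $\psi$ is stationary in a uniformly rotating frame. There $H$ is time independent, so $\eps_c<\infty$.

If $\rho$ is neither constant nor periodic, it tends to a multiple root of $P$ as $t\to\infty$. The populations and $Q$ converge. So do the phase velocities of the components with a nonzero limit. Choose $\varphi(t)$ and $\vartheta(t)$ to freeze the phases of two such components, or of one if there is only one. In this frame $\psi$, $\dot\varphi$, and $\dot\vartheta$ all converge.

Hence $H$ tends to a time-independent form $H_\infty$, which is positive definite for large $\eps$. Along solutions $dH_\infty/dt=o(1)H_\infty$, which excludes exponential growth. Again $\eps_c<\infty$.

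\emph{Periodic motion.} If $\rho$ is nonconstant with period $T$, then $\psi(t+T)=e^{-i\varphi-i\vartheta\hat F_z}\psi(t)$ with constant angles. This proves (a). By Eq.~(\ref{P}), $\rho$ is a constant plus $\wp(t-t_*)/(8qg_2)$, where $\wp$ is a Weierstrass function. This gives Eq.~(\ref{pole}).

Equation~(\ref{hom}) implies
\begin{equation}
i\dot\Theta=(8q+2g_2)\Theta-8q\psi_0^2 .
\label{theta}
\end{equation}
Differentiating Eq.~(\ref{hom}) and using Eq.~(\ref{theta}), we find
\begin{align}
\ddot\psi_0+i(8q+2g_2)\dot\psi_0&=\big(g_2^2|\Theta|^2+8qg_2\rho\big)\psi_0,\label{lame0}\\
\ddot\psi_{\pm2}+2ig_2\dot\psi_{\pm2}&=\big(g_2^2|\Theta|^2-16qg_2\rho_{\mp2}\nonumber\\
&\qquad-16q^2+8qg_2\big)\psi_{\pm2}.
\end{align}
By Eq.~(\ref{cons}), both brackets equal $16qg_2\rho+\text{const}$. Each $\psi_m$ and $\bar\psi_m$ thus solves a linear equation that is singular only at the poles of $\rho$. This proves (b).

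Near a pole the bracket is $2/(t-t_*)^2+O(1)$. The singular point is regular, with exponents $-1$ and $2$, which gives the expansion of $\psi_m$ in Eq.~(\ref{pole2}). Integrating Eq.~(\ref{theta}) gives the bound on $\Theta$, and (c) follows.

\emph{The initial state $\psi_{2;0}$.} Here $\rho(0)=|\Theta(0)|=r$, where $r=1-f_z/2\in(0,1)$. The motion is not constant, because $\dot\psi_{-2}(0)\neq0$. Equation~(\ref{P}) gives $P(r)=0$ and $P'(r)=-8g_2^2r^2(1-r)<0$.

If the motion is not periodic, $P$ has a double root below $r$. Then $P\ge0$ for all $\rho<r$. But $P(0)=-g_2^2L(0)^2$, so $L(0)=0$. Since $L(0)=-r(f_z+8q/g_2)$, this requires $8q=-g_2f_z$. The state $\psi_{0;-2}$ follows by reflection.

\end{document}
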